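# Exact cluster series for the random Ising model on the dual lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the quenched free energy of the two-dimensional Ising model with random nearest neighbor couplings is the sum of an explicit linked-cluster series, which converges at every positive temperature. The series is the expansion of the signed dual model in a magnetic field. For couplings ±1 with equal probability, a rearrangement with terms of one sign gives lower bounds that increase to the exact free energy, with an explicit error estimate. We also prove that the dual magnetization is never smaller than one, and that at low temperature it outgrows every power of its mean field value.

PACS NUMBERS: 05.50.+q, 75.10.Nr

---

The free energy of the Ising spin glass is known when the interaction has infinite range [1], and the nearest neighbor model is now known to approach that solution in high dimension [2]. In two dimensions our knowledge comes mainly from expansions controlled at high temperature [3], from bounds [4], and from finite samples. For couplings $\pm1$, the latter give the ground state energy $E_0=-1.40197(1)$ [5].

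Serva, Paladin and Raboanary [6] rewrote the model in terms of spins on the plaquettes, with constant couplings and a signed Gibbs weight. A mean field approximation of this dual model gave them a free energy at all temperatures, the estimate $E_0\simeq-1.468$, and a dual magnetization above unity. They asked for a cluster expansion that refines the approximation, and for a criterion of its validity.

In this letter we remove the approximation in two dimensions. We obtain a cluster expansion of the dual model and prove that its sum is the quenched free energy at every $T>0$. We then show that the mean field magnetization is wrong at low temperature by an unbounded factor.

Several ingredients are known. Frustrated plaquettes become spin insertions in a dual ferromagnet [7], or equivalently imaginary fields $i\pi/2$ [8]. Grouping a ferromagnetic series by powers of the field is classical [9]. The closest work is that of Song, who proved a circle theorem for a determinant representing the squared partition function of a planar sample [10], and derived from this determinant a hierarchy for its ground states [11]. We use a different variable. The main step here is to control the quenched thermodynamic limit on the circle of zeros itself. We know of no earlier linked-cluster expansion of this free energy that has been proved to converge at all temperatures.

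Let $\Lambda$ be a square of $N=L^2$ plaquettes with free boundary conditions. It has $N_s=(L+1)^2$ spins and $N_b=2L(L+1)$ bonds. Unless stated otherwise, the couplings are independent and equal to $\pm1$ with equal probability. The partition function and the quenched free energy are

$$
Z(J)=\sum_{\{\sigma\}}\exp\Big(\beta\sum_{(i,j)}J_{ij}\sigma_i\sigma_j\Big),
\qquad
f=-\lim_{L\to\infty}\frac{\overline{\ln Z}}{\beta N},
\tag{1}
$$

where the bar is the disorder average and $0<\beta<\infty$. The annealed free energy is $f_a=-\beta^{-1}(\ln2+2\ln\cosh\beta)$.

Let $\tilde J_u$ be the product of the four couplings around the plaquette $u$. The plaquette is frustrated if $\tilde J_u=-1$. The $\tilde J_u$ are again independent symmetric signs. Every set of bonds with even degree at each site is the boundary $\partial U$ of a unique set $U\subset\Lambda$. Hence, with $t=\tanh\beta$,

$$
Z=2^{N_s}(\cosh\beta)^{N_b}\,\Xi(1),
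\qquad
\Xi(z)=\sum_{U\subset\Lambda}t^{|\partial U|}\prod_{u\in U}(z\tilde J_u).
\tag{2}
$$

If we put $\tilde\sigma_u=-1$ on $U$ and $\tilde\sigma_u=1$ elsewhere, $\Xi$ is the signed dual model of [6], up to normalization and reversal of all dual spins. Its inverse temperature is $\tilde\beta=-\frac12\ln t$, and we have added a field $h=-\frac12\ln z$. Thus

$$
f=f_a-\frac1\beta\lim_{L\to\infty}\phi_L(1),
\qquad
\phi_L(z)=\frac1N\,\overline{\ln\Xi(z)}.
\tag{3}
$$

The disorder enters (2) only through the signs of the activities, and the theorem of Lee and Yang [12] is insensitive to these signs. It states that, for real $A_{uv}=A_{vu}\in[-1,1]$,

$$
\sum_{U\subset\Lambda}\ \prod_{u\in U}\zeta_u\prod_{u\in U,\ v\in\Lambda\setminus U}A_{uv}\neq0
\qquad\text{if all }|\zeta_u|<1.
\tag{4}
$$

Take $A_{uv}=t$ for plaquettes sharing a bond and $A_{uv}=1$ otherwise. Take $\zeta_u=z\tilde J_u\,t^{d_u}$, where $d_u$ counts the bonds of $u$ on the border of $\Lambda$. Then, for every sample,

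$$
\Xi(z)=\prod_{j=1}^N(1-w_jz),\qquad |w_j|\le1.
\tag{5}
$$

So $\phi_L$ is analytic in $|z|<1$, and its coefficient of $z^k$ has modulus at most $1/k$, whatever the values of $L$ and $\beta$.

These coefficients are sums over finite clusters. Let $\mathbf n=(n_u)$ be nonnegative integers with finite support $V$, and put $|\mathbf n|=\sum_un_u$. Define

$$
c(\mathbf n)=\text{coefficient of }\prod_u\zeta_u^{n_u}\ \text{ in }\ \ln\sum_{U\subset V}t^{|\partial U|}\prod_{u\in U}\zeta_u .
\tag{6}
$$

This is a polynomial in $t$ with rational coefficients. It is unchanged if $V$ is replaced by a larger set, as one sees by setting the extra variables to zero. It vanishes when $V$ splits into two parts with no common bond, because the sum in (6) then factorizes.

We have $\ln\Xi(z)=\sum_{\mathbf n}c(\mathbf n)z^{|\mathbf n|}\prod_u\tilde J_u^{n_u}$, and the disorder average retains exactly the terms with all $n_u$ even. Each connected cluster fits in $\Lambda$ in $N(1+o(1))$ positions. The coefficient of $z^{2k}$ in $\phi_L$ therefore tends to

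$$
a_k(t)=\sum_{\mathbf n}c(\mathbf n).
\tag{7}
$$

This finite sum runs, up to translation, over the $\mathbf n$ with connected support, even entries and $|\mathbf n|=2k$. By the uniform bound on the coefficients, $\phi_L$ converges locally uniformly in $|z|<1$ to

$$
\phi(z)=\sum_{k\ge1}a_k(t)\,z^{2k},\qquad |a_k|\le\frac1{2k}.
\tag{8}
$$

The physical point $z=1$ lies on the boundary of this disc, where zeros can accumulate. We must show that the limits $L\to\infty$ and $z\to1$ commute.

Fix an integer $r\ge1$, and mark the columns of plaquettes numbered $1,r+1,2r+1,\dots$ Join each plaquette to the exterior of $\Lambda$ by a dual path that goes left to the nearest marked column and then straight down. For $S\subset\Lambda$, let $\Gamma(S)$ be the set of bonds crossed by an odd number of the paths starting in $S$. Each horizontal part crosses at most $r-1$ bonds, and all vertical parts lie in the marked columns. Hence

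$$
|\Gamma(S)|\le(r-1)|S|+N/r+L.
\tag{9}
$$

Let $J^S$ be obtained from $J$ by reversing the couplings in $\Gamma(S)$. This reverses $\tilde J_u$ exactly for $u\in S$, and so multiplies the term $U$ of (2) by $(-1)^{|S\cap U|}$.

For $0\le z<1$ put $q=(1-z)/2$, and give $S$ the probability $\nu(S)=q^{|S|}(1-q)^{N-|S|}$. The mean of $(-1)^{|S\cap U|}$ is $z^{|U|}$, so

$$
\frac{\Xi(z)}{\Xi(1)}=\sum_S\nu(S)\,e^{Y_S},
\qquad
Y_S=\ln Z(J^S)-\ln Z(J).
\tag{10}
$$

In particular $\Xi(z)>0$. The dual field lets the frustrations readjust, at a cost for each plaquette that changes. Since $\overline{Y_S}=0$, Jensen's inequality gives $\phi_L(z)\ge\phi_L(1)$.

For the opposite bound, fix $S$ and the couplings outside $\Gamma(S)$. Reversing all the remaining couplings changes the sign of $Y_S$, so its conditional mean is zero. Reversing one of them changes $Y_S$ by at most $4\beta$.

We use the bounded differences inequality [13]. If a centered function $Y$ of $n$ independent variables changes by at most $c$ when one variable changes, then $\overline{e^{\alpha Y}}\le e^{\alpha^2c^2n/8}$. Here it gives

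$$
\overline{e^{\alpha Y_S}}\le e^{2\alpha^2\beta^2|\Gamma(S)|}.
\tag{11}
$$

For $0<\alpha\le1$ and nonnegative $x_i$ one has $(\sum x_i)^\alpha\le\sum x_i^\alpha$. Jensen's inequality, (9) and (11) now yield

$$
\begin{aligned}
\overline{\ln\sum_S\nu(S)e^{Y_S}}
&\le\frac1\alpha\ln\sum_Sq^{\alpha|S|}\,\overline{e^{\alpha Y_S}}\\
&\le2\alpha\beta^2\Big(\frac Nr+L\Big)+\frac N\alpha\ln\Big(1+q^\alpha e^{2\alpha^2\beta^2(r-1)}\Big).
\end{aligned}
\tag{12}
$$

Put $\mu=\ln(1/q)$ and choose $r=\lceil\mu/(4\alpha\beta^2)\rceil$. Then

$$
0\le\phi_L(z)-\phi_L(1)\le\frac{8\alpha^2\beta^4}{\mu}+\frac{e^{-\alpha\mu/2}}{\alpha}+\frac{2\beta^2}{L}.
\tag{13}
$$

For $\mu\ge27$ we may take $\alpha=8\mu^{-1}\ln\mu$. The first two terms on the right then add up to at most

$$
\varepsilon(\mu)=\frac{1+512\,\beta^4\ln^2\mu}{\mu^3}.
\tag{14}
$$

All limit points of $\phi_L(1)$ lie in $[\phi(z)-\varepsilon(\mu),\,\phi(z)]$, and $\varepsilon(\mu)\to0$ as $z\to1$. Therefore $\phi_L(1)$ has a limit $\phi(1)$, and

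$$
0\le\phi(z)-\phi(1)\le\varepsilon(\mu).
\tag{15}
$$

Finally, Littlewood's Tauberian theorem [14] states that if $ka_k$ is bounded and $\sum a_k\omega^k$ has a finite limit as $\omega\uparrow1$, then $\sum a_k$ converges to that limit. Both hypotheses hold by (8) and (15). We have proved our first result: **for every $0<\beta<\infty$,**

$$
-\beta f(\beta)=\ln2+2\ln\cosh\beta+\sum_{k=1}^{\infty}a_k(\tanh\beta).
\tag{16}
$$

The polynomial $a_k$ involves clusters of at most $k$ plaquettes, and the first three are easily found. A connected set of at most three plaquettes consists of a center $v$ and some mutually nonadjacent neighbors $u$. With $\xi_u=t^4\zeta_u$ and $y=t^{-2}-1$, the logarithm in (6) is

$$
\sum_u\ln(1+\xi_u)+\ln\Big[1+\xi_v\prod_u\Big(1+\frac{y\,\xi_u}{1+\xi_u}\Big)\Big].
$$

Its expansion gives the following contributions.

| Multiplicities | Translation classes | Coefficient in the variables $\xi$ |
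|---|---|---|
| $(2k)$ | 1 | $-1/(2k)$ |
| $(2,2)$ | 2 | $y-y^2/2$ |
| $(4,2)$ | 4 | $y-3y^2/2$ |
| $(2,2,2)$ | 6 | $-y^2(y-2)^2/2$ |

Consequently

$$
\begin{aligned}
a_1&=-\tfrac12t^8,\\
a_2&=-t^{12}+4t^{14}-\tfrac{13}4t^{16},\\
a_3&=-3t^{16}+24t^{18}-72t^{20}+88t^{22}-\tfrac{223}6t^{24}.
\end{aligned}
\tag{17}
$$

As a check, $\Xi=\prod_u(1+z\tilde J_u)$ at $t=1$, which requires $a_k(1)=-1/(2k)$. The terms in (17) are those of the high temperature expansion. Ordering them by total area instead of total perimeter makes the series converge at every temperature.

The convergence does not depend on the particular law of the couplings. Let them be independent and identically distributed with $\overline{|J|}<\infty$, and define

$$
\Xi(z)=\sum_Uz^{|U|}\prod_{e\in\partial U}\tanh\beta J_e .
$$

Since (4) allows negative $A_{uv}$, the factorization (5) still holds. Replace $t^{|\partial U|}$ in (6) by $\prod_{e\in\partial U}\tanh\beta J_e$. Let $b_k$ be the sum of $\overline{c(\mathbf n)}$ over all translation classes with connected support and $|\mathbf n|=k$. As before, $|b_k|\le1/k$ and $\phi_L(z)\to\sum b_kz^k$.

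Identity (10) is also unchanged, and

$$
|Y_S|\le2\beta\Big(C+\sum_{u\in S}D_u\Big).
$$

Here $C$ is the sum of $|J_e|$ over the bonds crossed in descending the marked columns, and $D_u$ is the same sum along the horizontal part of the path from $u$. Using $|\ln\sum\nu e^{Y}|\le\ln\sum\nu e^{|Y|}$, we get

$$
\limsup_{L\to\infty}|\phi_L(z)-\phi_L(1)|
\le\frac{2\beta\,\overline{|J|}}r+\overline{\ln\big(1+q\,e^{2\beta(|J_1|+\dots+|J_r|)}\big)} .
\tag{18}
$$

The last term vanishes as $q\to0$ by dominated convergence, and $r$ is arbitrary. Littlewood's theorem applies again and gives, at every positive temperature,

$$
-\beta f=\ln2+2\,\overline{\ln\cosh\beta J}+\sum_{k=1}^\infty b_k .
\tag{19}
$$

Each $b_k$ is a fixed polynomial in finitely many moments $\overline{\tanh^j\beta J}$. Formula (19) covers Gaussian and diluted couplings, and the whole positive temperature phase diagram of the biased $\pm1$ model, including its critical points.

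We return to symmetric $\pm1$ couplings and turn (16) into a series with terms of one sign. The magnetization of the dual model is

$$
m(z)=\lim_{L\to\infty}\frac1N\sum_u\overline{\langle\tilde\sigma_u\rangle}
=1-2z\phi'(z)=1-4\sum_{k\ge1}k\,a_kz^{2k},
\tag{20}
$$

where the brackets refer to the signed weights in (2). By (5) it is the limit of the disorder average of $N^{-1}\sum_j(1+w_jz)/(1-w_jz)$. Its real part is therefore nonnegative in the unit disc.

The Herglotz representation of such functions, applied in the variable $z^2$, gives a probability measure $\rho$ on $[0,\pi]$ with $-2ka_k=\int\cos k\theta\,d\rho(\theta)$. Hence

$$
\phi(z)=\frac14\int\ln(1-2z^2\cos\theta+z^4)\,d\rho
=\frac12\ln(1+z^2)-\sum_{k\ge1}\frac{M_k}{4k}\,s^k,
\tag{21}
$$

where $s=4z^2/(1+z^2)^2$ and

$$
M_k=\int\cos^{2k}\frac\theta2\,d\rho
=\frac1{4^k}\bigg[\binom{2k}{k}-4\sum_{j=1}^kj\binom{2k}{k-j}a_j\bigg].
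\tag{22}
$$

The second expression shows that $M_k$ is a polynomial in $t$, starting with $M_1=(1+t^8)/2$. The first shows that $0\le M_k\le1$. By monotone convergence in (21) as $z\to1$, the functions

$$
f_n(\beta)=f_a-\frac{\ln2}{2\beta}+\frac1{4\beta}\sum_{k=1}^n\frac{M_k}{k}
\tag{23}
$$

**are lower bounds on $f$ and increase to $f$.**

To estimate the error, subtract (21) at $z=1$ from (21) at $z<1$:

$$
\sum_{k\ge1}\frac{M_k}{4k}(1-s^k)=\phi(z)-\phi(1)+\frac12\ln\frac2{1+z^2}\le\varepsilon(\mu)+\frac32\,q .
$$

We have $1-s\ge(1-z)^2=4q^2$. The choice $q=n^{-1/2}$ thus gives $s^k\le e^{-4}$ for all $k>n$. For $n$ large enough that (15) applies,

$$
0\le f-f_n\le\frac2\beta\Big[\varepsilon\big(\tfrac12\ln n\big)+n^{-1/2}\Big].
\tag{24}
$$

At fixed temperature this is $O\big((\ln\ln n)^2/(\ln n)^3\big)$. Moreover $f\le E_0\le f+\beta^{-1}\ln2$, so that

$$
E_0=\lim_{n\to\infty}\ \sup_{\beta}f_n(\beta).
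\tag{25}
$$

The maximization over temperature of Toulouse and Vannimenus [15], which gave $-1.468$ in [6], here gives a nondecreasing sequence of rigorous bounds whose limit is the exact ground state energy.

We now compare the dual magnetization with its mean field value. In [6] this value solves $\Phi=\coth(8\tilde\beta\Phi)$, so it exceeds one and is of order $e^\beta$ at low temperature. Its exact counterpart is

$$
m^*=\liminf_{z\uparrow1}m(z),
$$

where we allow the value $+\infty$.

Let $Q$ be the set of frustrated plaquettes, and let $Q^u$ be the symmetric difference $Q\triangle\{u\}$. For a set of bonds $F$, let $\delta F$ be the set of plaquettes with an odd number of sides in $F$. The unsatisfied bonds of a spin configuration satisfy $\delta F=Q$, and each such $F$ comes from exactly two configurations. By (10), for $0\le z<1$ the function $\Xi(z)$ equals a positive factor independent of $Q$ times

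$$
W(Q)=\sum_Fx^{|F|}\lambda^{|\delta F\triangle Q|},
\qquad x=e^{-2\beta},\quad\lambda=\frac{q}{1-q}.
\tag{26}
$$

Inserting $\tilde\sigma_u$ in (2) reverses $\tilde J_u$. Therefore

$$
m_u\equiv\langle\tilde\sigma_u\rangle=\frac{W(Q^u)}{W(Q)}>0 .
$$

Since $Q$ and $Q^u$ have the same law, so do $m_u$ and $1/m_u$. This is the symmetry used by Read and Ludwig for disorder correlations [16]. It gives

$$
\overline{m_u}=\tfrac12\,\overline{(m_u+1/m_u)}\ge1 .
\tag{27}
$$

Thus $m(z)\ge1$ at all temperatures, as predicted in [6]. By (20), the function $f_a-\phi(z)/\beta$ rises monotonically from the annealed free energy at $z=0$ to the quenched one at $z=1$.

The predicted size of the magnetization, however, is incorrect. Let $v$ be an unfrustrated plaquette away from the border, and split the sum $W(Q^v)$ in two.

The terms with $v\notin\delta F$ add up to at most $\lambda W(Q)$. In each remaining term, $F$ contains a bond between $v$ and some neighbor $v'$. Deleting this bond removes a factor $x$ and leaves a term of $W(Q^{v'})$, and for fixed $v'$ the deletion is injective. Hence

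$$
m_v\le\lambda+x\sum_{v'\sim v}m_{v'}\qquad\text{for }v\notin Q.
\tag{28}
$$

Fix $k\ge1$, and consider the plaquettes $u$ at distance more than $k$ from the border. Let $I_u$ be the indicator of the event that all plaquettes at lattice distance less than $k$ from $u$ are unfrustrated. Its mean is $P=2^{-(2k^2-2k+1)}$. On this event we can iterate (28) $k$ times, and obtain

$$
I_um_u\le\lambda\sum_{j<k}(4x)^j+x^k\sum_{\gamma}m_{\gamma(k)},
\tag{29}
$$

where $\gamma$ runs over the $4^k$ walks of $k$ steps from $u$.

Average over both $u$ and the disorder. By the Cauchy–Schwarz inequality, $P^2$ is at most the product of the averages of $1/m_u$ and of $I_um_u$. We use $\overline{1/m_u}=\overline{m_u}$ for the first factor and (29) for the second. Letting $L\to\infty$ gives

$$
P^2\le m(z)\Big[\lambda\sum_{j<k}(4x)^j+(4x)^k\,m(z)\Big].
\tag{30}
$$

Since $\lambda\to0$ as $z\to1$,

$$
m^*\ge P\,(4x)^{-k/2}=2^{-2k^2+k-1}\,e^{k\beta}.
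\tag{31}
$$

By (27) this also holds for $k=0$. The case $k=1$ already reproduces the mean field order $e^\beta$. Taking for $k$ the integer nearest to $(\beta+\ln2)/(4\ln2)$ gives our second result: **at every positive temperature,**

$$
m^*\ge\max\Big\{1,\ \tfrac13\exp\Big(\frac{\beta^2}{8\ln2}\Big)\Big\}.
\tag{32}
$$

As $T\to0$ the true dual magnetization exceeds every power of the mean field one. Rare unfrustrated regions with radius of order $\beta$, which a uniform field does not describe, are enough to cause this.

To conclude, we have established two results. (1) The dual mean field free energy can be replaced by the exact series (16), which converges at all positive temperatures and extends to any integrable coupling law. For symmetric $\pm1$ couplings it gives monotone bounds that converge to $f$ and to $E_0$. (2) The dual magnetization is at least one, and (32) shows that the mean field description of it fails at low temperature.

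These results have two limitations. The rate proved in (24) is only logarithmic, so they give no sharper numerical value of $E_0$ than finite samples do. They also leave open whether $f$ has singularities at positive temperature. By (21), the true rate of convergence is governed by the mass of $\rho$ near $\theta=0$, and a power law bound on this mass is the natural next problem.
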